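\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{quest}{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Gb}{\mathbb{G}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bk}{{\boldsymbol{\kappa}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\linf}{\ell^\infty(\widehat{\Gb})}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[Factoriality and type for compact quantum groups]{Factoriality and type of the von Neumann algebras of compact quantum groups}
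\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{compact quantum group, factoriality, flow of weights, Poisson boundary, Furstenberg boundary}

\begin{abstract}
We show that the centre of the von Neumann algebra of a second countable compact quantum group $\Gb$ always lies in the function algebra of a co-amenable quotient space of $\Gb$. It follows that $L^\infty(\Gb)$ is a factor whenever the dual of $\Gb$ acts faithfully on its Furstenberg boundary, which was known for quantum groups of Kac type. We also determine the type of this factor. Outside the Kac case it is $\mathrm{III}_\lambda$ for an explicit $\lambda\in(0,1]$.
\end{abstract}

\maketitle

\section{Introduction}

The centre of the von Neumann algebra $L(\Gamma)$ of a countable group $\Gamma$ is generated by the sums over finite conjugacy classes, and the union of these classes is an amenable normal subgroup. Hence $L(\Gamma)$ is a factor as soon as $\Gamma$ has no non-trivial amenable normal subgroup. This condition is equivalent to the faithfulness of the action of $\Gamma$ on its Furstenberg boundary, and also to the uniqueness of the trace on $C^*_r(\Gamma)$ \cite{BKKO}.

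Much less is known about the von Neumann algebra $L^\infty(\Gb)$ of a compact quantum group. The Haar state need not be a trace, and the centre need not come from finite sums of matrix coefficients. For $SU_q(2)$ with $0<q<1$, for instance, the centre is diffuse although the only central polynomials are the scalars. Outside the Kac case, factoriality has mostly been obtained one family at a time. S. Vaes and R. Vergnioux \cite{VV} proved it for the free orthogonal quantum groups $O^+_F$ with $\norm{F}^2\le \Tr(FF^*)/\sqrt5$, Vaes treated the free unitary quantum groups in the appendix of \cite{DFY}, and J. Krajczok and P. So\l tan \cite{KS} constructed examples giving injective factors of every type $\mathrm{III}_\lambda$, $0\le\lambda\le1$. B. Anderson-Sackaney and R. Vergnioux \cite{AV} showed that a quantum version of Powers' averaging property gives a unique KMS state for the modular group, and hence factoriality. That property forces $C^*$-simplicity, so already for groups it is stronger than the condition above.

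The Furstenberg boundary of the discrete dual $\widehat\Gb$ was constructed by M. Kalantar, P. Kasprzak, A. Skalski and R. Vergnioux \cite{KKSV}. Suppose that $\widehat\Gb$ acts on it faithfully. If $\Gb$ is of Kac type, then the reduced $C^*$-algebra $C_r(\Gb)$ has a unique trace \cite[Theorem 5.3]{KKSV}, so $L^\infty(\Gb)$ is a factor. Otherwise the Haar state is not invariant under the adjoint action, and their theorem says instead that the scaling group has no KMS state. This leaves the following question open.

\begin{quest}\label{question}
Suppose that $\widehat\Gb$ acts faithfully on its Furstenberg boundary. Is $L^\infty(\Gb)$ a factor when $\Gb$ is not of Kac type? If so, what is its type?
\end{quest}

We answer Question \ref{question} by locating the centre of $L^\infty(\Gb)$ in general. All compact quantum groups in this paper are second countable. Following \cite{KKSV}, for a closed quantum subgroup $\Hb$ of $\Gb$ we call the quotient $\Gb/\Hb$ {\it co-amenable} if the restriction map extends to a $*$-homomorphism $C_r(\Gb)\to C_r(\Hb)$. If $\Gb=\widehat\Gamma$, then $\Hb=\widehat{\Gamma/N}$ and $L^\infty(\Gb/\Hb)=L(N)$ for a normal subgroup $N$, and the condition says that $N$ is amenable.

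\begin{thm}\label{thm-centre}
Every compact quantum group $\Gb$ has a closed quantum subgroup $\Hb$ such that $\Gb/\Hb$ is co-amenable and the centre of $L^\infty(\Gb)$ is contained in $L^\infty(\Gb/\Hb)$.
\end{thm}

The proof also controls the flow of weights. Let $\sigma$ be the modular group of the Haar state. Let $\Lambda\subset(0,\infty)$ be the group formed by all eigenvalues of the Woronowicz matrices $Q^\alpha$, so that $\Lambda=\{1\}$ exactly when $\Gb$ is of Kac type.

\begin{thm}\label{thm-type}
Let $\Gb$ be a non-trivial compact quantum group whose only co-amenable quotient is $\Gb/\Gb$. Then $L^\infty(\Gb)$ is a factor, and $\sigma_t$ is inner if and only if $\sigma_t=\Ad g$ for a one dimensional representation $g$ of $\Gb$. The type is as follows.
\begin{enumerate}
\item If $\Lambda=\{1\}$, it is $\mathrm{II}_1$.
\item If $\Lambda$ is dense in $(0,\infty)$, it is $\mathrm{III}_1$.
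\item If $\Lambda=q^{\mathbb Z}$ with $0<q<1$, it is $\mathrm{III}_{q^2}$ when $\sigma_{\pi/\log q}=\Ad g$ for a one dimensional representation $g$, and $\mathrm{III}_q$ otherwise.
\end{enumerate}
\end{thm}

If $\Gb/\Hb$ is co-amenable, then $\ell^\infty(\widehat\Hb)\subset\linf$ is relatively amenable \cite[Section 3]{KKSV}, and so it contains the cokernel of the action on the Furstenberg boundary \cite[Theorem 5.1]{KKSV}. Faithfulness means that this cokernel is all of $\linf$, in which case $\Hb=\Gb$. We thus obtain the answer to Question \ref{question}.

\begin{cor}
If $\Gb$ is non-trivial and $\widehat\Gb$ acts faithfully on its Furstenberg boundary, then $L^\infty(\Gb)$ is a factor, of the type given in Theorem \ref{thm-type}.
\end{cor}

By \cite[Section 7]{KKSV} the hypothesis holds, for example, for $O^+_F$ whenever $F$ has size at least $3$. It is not necessary for factoriality, as amenable groups with infinite conjugacy classes show.

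The proof compares the centre with a Poisson boundary in the sense of M. Izumi \cite{Iz}. Its models are the fact that finite conjugacy classes act trivially on Poisson boundaries of groups (see \cite{Ja}), and the analogous result of S. Das and J. Peterson \cite{DP} for the centre of a tracial von Neumann algebra. Two further ingredients are needed without a trace. The first is the choice of the random walk. We use the quantum trace on the side opposite to the usual one. The resulting Markov operator does not preserve the centre of $\linf$, but its extension to $B(L^2(\Gb))$ preserves the Haar vector state on $L^\infty(\Gb)'$. The second is that the modular eigenvalues met along this walk form a recurrent process on $\R$, which gives access to the flow of weights.

Section \ref{sec-prelim} fixes the notation and recalls the facts we need. Both theorems are proved in Section \ref{sec-proof}. Our references for the general theory are \cite{NT} and \cite{Ta}.

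\section{Preliminaries}\label{sec-prelim}

\subsection{Compact quantum groups and their duals}

Let $\Pol(\Gb)$ be the Hopf $*$-algebra of $\Gb$, with co-multiplication $\Delta$ and Haar state $h$. The algebras $C_r(\Gb)\subset M=L^\infty(\Gb)$ act on $H=L^2(\Gb)$, with cyclic and separating vector $\Omega$ and modular conjugation $J$. Inner products are linear in the first variable, and $\omega_\xi=\la\,\cdot\,\xi,\xi\ra$.

A {\it representation} is a unitary matrix $u=(u_{ij})$ over $\Pol(\Gb)$ with $\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj}$. The tensor product $u\otimes w$ has entries $u_{ij}w_{kl}$, and $\one$ is the trivial representation. Each $u$ has a positive invertible Woronowicz matrix $Q^u$. These matrices commute with intertwiners and satisfy $Q^{u\otimes w}=Q^u\otimes Q^w$.

We choose representatives $u^\alpha$, $\alpha\in\I$, of the countably many classes of irreducible representations, with $Q^\alpha=\mathrm{diag}(\lambda^\alpha_1,\dots,\lambda^\alpha_{n_\alpha})$, and put $d_\alpha=\Tr Q^\alpha=\Tr (Q^\alpha)^{-1}$. We write $\alpha$ for $u^\alpha$ in superscripts, and omit $\alpha$ when it is fixed. The vectors $u^\alpha_{ij}\Omega$ form an orthogonal basis of $H$, and
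\begin{equation}\label{eq-orth}
h(u_{ij}^*u_{ij})=\frac{1}{\lambda_i d_\alpha},\qquad \sigma_t(u_{ij})=(\lambda_i\lambda_j)^{\ii t}u_{ij},\qquad h(u_{ij}a)=\lambda_i\lambda_j\,h(au_{ij}).
\end{equation}
In particular the characters $\chi_\alpha=\sum_i u^\alpha_{ii}$ give orthonormal vectors $\chi_\alpha\Omega$. The conjugate of $u=u^\alpha$ is $\bar u=((\lambda_i/\lambda_j)^{1/2}u_{ij}^*)$, with Woronowicz matrix $(Q^\alpha)^{-1}$. We denote its class by $\bar\alpha$. Its unitarity reads
\begin{equation}\label{eq-conj}
\sum_i\lambda_i u_{ij}u_{il}^*=\delta_{jl}\lambda_j,\qquad \sum_j\lambda_j^{-1}u_{ij}^*u_{kj}=\delta_{ik}\lambda_i^{-1}.
\end{equation}

For $b\in\Pol(\Gb)$ let $\rho(b)$ be the right multiplication $a\Omega\mapsto ab\Omega$. These operators form the weakly dense $*$-subalgebra $J\Pol(\Gb)J$ of $M'$. By \eqref{eq-orth} we have $\rho(u_{ij})^*=(\lambda_i\lambda_j)^{-1}\rho(u_{ij}^*)$, so \eqref{eq-conj} gives
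\begin{equation}\label{eq-right}
\sum_i\lambda_i^2\,\rho(u_{ij})^*\rho(u_{il})=\delta_{jl}.
\end{equation}

An element of $\linf=\prod_\alpha M_{n_\alpha}$ is a bounded family $F=(F^\alpha)$. It extends uniquely to a family $(F^u)$, indexed by all representations, which commutes with intertwiners. The minimal central projections of $\linf$ are denoted by $1_\beta$, $\beta\in\I$. We regard $\linf$ as a von Neumann algebra on $H$ through the formula
\begin{equation}\label{eq-action}
F\,u_{ij}\Omega=\sum_k F^u_{kj}\,u_{ik}\Omega,
\end{equation}
valid for every representation $u$. Put $\phi_\alpha=d_\alpha^{-1}\Tr((Q^\alpha)^{-1}\,\cdot\,)$. The weight $F\mapsto\sum_\alpha d_\alpha\Tr(Q^\alpha F^\alpha)$ is left invariant for the co-multiplication $F\mapsto (F^{u\otimes w})$; see \cite{PW}. Applied to $Q^{-2}F$ with $F$ finitely supported, this says that
\begin{equation}\label{eq-haar}
\sum_\alpha d_\alpha^2\,(id\otimes\phi_\alpha)(F^{u\otimes\alpha})=(Q^u)^2\sum_\beta d_\beta^2\,\phi_\beta(F^\beta).
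\end{equation}

The {\it Fourier vectors} $\xi^\alpha_i(y)\in\mathbb C^{n_\alpha}$ of $y\in M$ are defined by
$$y\Omega=\sum_{\alpha,i,j}\xi^\alpha_i(y)_j\,u^\alpha_{ij}\Omega.$$
For a vector $\xi$ we write $\xi\otimes1$ for the map $\eta\mapsto\xi\otimes\eta$.

\begin{lem}\label{lem-fourier}
Let $y,y'\in M$ and $F\in\linf$ satisfy $Fy=y'F$. Then for all $\alpha$, $i$ and all representations $w$,
$$F^{\alpha\otimes w}(\xi^\alpha_i(y)\otimes1)=(\xi^\alpha_i(y')\otimes1)F^w.$$
\end{lem}

\begin{proof}
The unitary $W$ given by $W^*(a\Omega\otimes b\Omega)=\Delta(b)(a\Omega\otimes\Omega)$ satisfies $\Delta(y)=W^*(1\otimes y)W$, and it commutes with $1\otimes F$ by \eqref{eq-action}. Hence $(1\otimes F)\Delta(y)=\Delta(y')(1\otimes F)$. Write $u=u^\alpha$, $\xi=\xi^\alpha_i(y)$ and $\xi'=\xi^\alpha_i(y')$. Slicing the first leg by $\lambda_id_\alpha h(u_{ik}^*\,\cdot\,)$ gives
$$F\sum_j\xi_ju_{kj}=\sum_j\xi'_ju_{kj}\,F.$$
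We evaluate both sides on $w_{ab}\Omega$. Since $\Omega$ is separating, we obtain
$$\sum_{l,c}\big[F^{u\otimes w}(\xi\otimes e_b)\big]_{(l,c)}u_{kl}w_{ac}=\sum_{l,c}\big[\xi'\otimes F^we_b\big]_{(l,c)}u_{kl}w_{ac}.$$
Applying the counit shows that the two vectors in brackets have the same $(k,a)$ coordinate.
\end{proof}

\subsection{Quantum subgroups}\label{sub-subgroups}

A closed quantum subgroup $\Hb$ of $\Gb$ is given by a surjection of Hopf $*$-algebras $\pi:\Pol(\Gb)\to\Pol(\Hb)$. The matrix $p^u=(id\otimes h_\Hb\pi)(u)$ is the projection onto the $\Hb$-fixed vectors of $u$. The map $E=(id\otimes h_\Hb\pi)\Delta$ extends to the $h$-preserving conditional expectation of $M$ onto $L^\infty(\Gb/\Hb)$, and $(id\otimes E)(u)=up^u$. Thus $y\in L^\infty(\Gb/\Hb)$ if and only if all Fourier vectors of $y$ are fixed by $\Hb$.

We use Woronowicz's Tannaka--Krein theorem \cite{Wo} in the following form. Suppose that for all representations $u,v$ of $\Gb$ we are given a linear space $\Mor(u,v)$ of matrices containing the intertwiners from $u$ to $v$, and that these spaces are stable under composition, adjoints and tensor products. Then they are exactly the intertwiner spaces of the restrictions to a closed quantum subgroup of $\Gb$.

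\subsection{The flow of weights}\label{sub-flow}

We say that $a\in\Pol(\Gb)$ has {\it degree} $s$ if $\sigma_t(a)=e^{\ii ts}a$ for all $t$. Let $\Zc$ be the set of bounded, uniformly norm continuous functions $z$ from $\R$ to the centralizer $M^\sigma$ such that
\begin{equation}\label{eq-Z}
z(t)\,a=a\,z(t+s)\quad\text{for all $t\in\R$ and all $a$ of degree $s$}.
\end{equation}
This is a translation invariant $*$-algebra. It contains the centre of $M$ as constant functions.

After a Fourier transform, the core $M\rtimes_\sigma\R$ is generated on $H\otimes L^2(\R)$ by $1\otimes L^\infty(\R)$ and the operators $a\otimes\theta_s$, where $a$ has degree $s$ and $\theta_sf=f(\cdot+s)$. The dual action is given by translations, and the automorphisms $\sigma_t\otimes id$ are inner on the core. A central element of the core therefore lies in $M^\sigma\bar\otimes L^\infty(\R)$ and satisfies \eqref{eq-Z} almost everywhere. Convolving with an approximate unit of $L^1(\R)$, we see that it is a weak$^*$ limit of elements of $\Zc$.

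When $M$ is a factor, the kernel of the dual action on the centre of the core is $\log(S(M)\setminus\{0\})$, where $S(M)$ is Connes' invariant \cite[Chapter XII]{Ta}. Consequently,
\begin{equation}\label{eq-period}
\text{if every $z\in\Zc$ has period $s$, then $e^s\in S(M)$.}
\end{equation}
We also recall that $S(M)$ is contained in the spectrum of the modular operator of $h$. For a factor of type $\mathrm{III}_\lambda$ with $0<\lambda<1$, the automorphism $\sigma_t$ is inner exactly when $t\in\frac{2\pi}{\log\lambda}\mathbb Z$.

\section{Proofs of the main results}\label{sec-proof}

\subsection{A Markov operator}

Fix a probability measure $\mu$ on $\I$ with
$$\mu(\alpha)=\mu(\bar\alpha)>0,\qquad \sum_\alpha\mu(\alpha)\norm{\log Q^\alpha}<\infty.$$
Let $K$ be the set of triples $\kappa=(\alpha,i,j)$ with $1\le i,j\le n_\alpha$, and put
$$a_\kappa=\Big(\frac{\mu(\alpha)\lambda_i^2}{\lambda_jd_\alpha}\Big)^{1/2}u^\alpha_{ij},\qquad R_\kappa=\rho(a_\kappa),\qquad s_\kappa=\log(\lambda_i\lambda_j).$$
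The element $a_\kappa$ has degree $s_\kappa$, and the $R_\kappa$ span $\rho(\Pol(\Gb))$. By \eqref{eq-right} and \eqref{eq-conj},
\begin{equation}\label{eq-partial}
\sum_iR_{(\alpha,i,j)}^*R_{(\alpha,i,j)}=\frac{\mu(\alpha)}{\lambda_jd_\alpha},\qquad \sum_ja_{(\alpha,i,j)}^*a_{(\alpha,i,j)}=\frac{\mu(\alpha)\lambda_i}{d_\alpha}.
\end{equation}
In particular
\begin{equation}\label{eq-total}
\sum_\kappa R_\kappa^*R_\kappa=1=\sum_\kappa a_\kappa^*a_\kappa.
\end{equation}
So the formula
$$\Pc(x)=\sum_\kappa R_\kappa^*xR_\kappa$$
defines a normal unital completely positive $M$-bimodule map on $B(H)$. We call its fixed points {\it harmonic}. They form a self-adjoint $M$-bimodule.

The map $\Pc$ extends a convolution operator on $\linf$, in the manner of \cite{Iz,KNR}. Indeed, for $w=u^\alpha$ and any representation $u$, formula \eqref{eq-action} gives
$$F\rho(w_{ij})\,u_{ab}\Omega=\sum_{c,l}F^{u\otimes w}_{(c,l),(b,j)}\,\rho(w_{il})\,u_{ac}\Omega.$$
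We multiply by $\lambda_i^2\rho(w_{ij})^*$, sum over $i$ using \eqref{eq-right}, and then sum over $j$ and $\alpha$ with weights $\mu(\alpha)/(\lambda_jd_\alpha)$. This shows that $\Pc(F)\in\linf$ and
\begin{equation}\label{eq-conv}
\Pc(F)^u=\sum_\alpha\mu(\alpha)\,(id\otimes\phi_\alpha)(F^{u\otimes\alpha}).
\end{equation}

Let $\Hc$ be the space of harmonic elements of $\linf$. By \eqref{eq-conv} it is stable under $F\mapsto Q^{\ii t}FQ^{-\ii t}$. It is also stable under left translations: if $F\in\Hc$ and $v$ is a representation, then the family $w\mapsto(e_k^*\otimes1)F^{v\otimes w}(e_l\otimes1)$ lies in $\Hc$.

We say that $F$ is {\it homogeneous of degree} $r$ if $Q^{\ii t}FQ^{-\ii t}=e^{\ii tr}F$ for all $t$. For $F\in\Hc$, averaging $e^{-\ii tr}Q^{\ii t}FQ^{-\ii t}$ over $t\in\R$ gives an element $F_r\in\Hc$ of degree $r$. For each $u$, the matrix $F^u$ is the finite sum $\sum_rF_r^u$.

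\subsection{The quantum subgroup}

Let $\Mor(u,v)$ be the space of matrices $T$ such that
\begin{equation}\label{eq-mor}
(T\otimes1)F^{u\otimes w}=F^{v\otimes w}(T\otimes1)
\end{equation}
for all $F\in\Hc$ and all $w$. By the last remark it suffices to check this for homogeneous $F$. These spaces contain the intertwiners, and they are clearly stable under composition, adjoints and $T\mapsto T\otimes1$. They are stable under $T\mapsto1\otimes T$ because $\Hc$ is stable under left translations. Hence they are the intertwiner spaces of a closed quantum subgroup of $\Gb$, which we denote by $\Hb$ from now on.

\begin{prop}\label{prop-coamenable}
The quotient $\Gb/\Hb$ is co-amenable.
\end{prop}

The proof passes from almost invariant states to almost invariant vectors. Results of this kind go back to R. Tomatsu \cite{To}, and versions for coideals are in \cite{AK,DR}. Here a direct computation is available.

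\begin{proof}
Let $A_n=\frac1n\sum_{k=1}^n\Pc^k$. We iterate \eqref{eq-conv} and decompose the tensor products, using the multiplicativity of $Q$. This gives probability measures $\nu_n$ on $\I$ such that
$$A_n(F)^u=\sum_\alpha\nu_n(\alpha)\,(id\otimes\phi_\alpha)(F^{u\otimes\alpha}),\qquad F\in\linf.$$
Consider the unit vectors $\zeta_n=\sum_\alpha\nu_n(\alpha)^{1/2}\chi_\alpha\Omega$.

Fix $u=u^\gamma$, with $Q^u=\mathrm{diag}(\lambda_j)$. The space $\Mor(\one,u)$ is invariant under $(Q^u)^{\ii t}$, so it is spanned by eigenvectors of $Q^u$. Let $\xi\in\Mor(\one,u)$ be a unit vector with $Q^u\xi=\lambda\xi$, and put $b=\sum_{k,j}\bar\xi_k\xi_ju_{kj}$. We claim that
\begin{equation}\label{eq-claim}
\la b\zeta_n,\zeta_n\ra\to1.
\end{equation}

The numbers $P(\alpha,\beta)=(\omega_\xi\otimes\phi_\alpha)(1_\beta^{u\otimes\alpha})$ form a stochastic matrix. By \eqref{eq-orth}, the functional $h(\chi_\beta^*\,\cdot\,)$ sends a representation $v$ to the matrix $d_\beta^{-1}(Q^v)^{-1}1_\beta^v$. Taking $v=u\otimes u^\alpha$, we get
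$$h(\chi_\beta^*b\chi_\alpha)=\frac{d_\alpha}{\lambda d_\beta}P(\alpha,\beta).$$
Define two non-negative functions on $\I\times\I$ by
$$m_n(\alpha,\beta)=\nu_n(\alpha)P(\alpha,\beta),\qquad m'_n(\alpha,\beta)=\nu_n(\beta)\frac{d_\alpha^2}{\lambda^2d_\beta^2}P(\alpha,\beta).$$
The first has sum $1$, and so
$$1\ge\la b\zeta_n,\zeta_n\ra=\sum\sqrt{m_nm_n'}\ge\sum\min(m_n,m_n')\ge1-\norm{m_n-m'_n}_1.$$
It is therefore enough to prove that $\norm{m_n-m_n'}_1\to0$.

The normal functionals $\psi_j(F)=\la F^u\xi-F^\one\xi,e_j\ra$ on $\linf$ vanish on $\Hc$. By the Hahn--Banach theorem they are norm limits of functionals $\omega-\omega\circ\Pc$ with $\omega$ normal. Hence
\begin{equation}\label{eq-reiter}
\norm{\psi_j\circ A_n}\to0.
\end{equation}

Let $f$ be a finitely supported function on $\I\times\I$ with $|f|\le1$. The matrices $G^\alpha=\sum_\beta f(\alpha,\beta)1_\beta^{u\otimes\alpha}$ define a contraction $G\in M_{n_\gamma}\otimes\linf$. We extend it to a family $(G^w)$ commuting with intertwiners in the variable $w$. Put
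$$\eta=\sum_j\lambda_j^{-1/2}e_j\otimes e_j,\qquad \eta'=\sum_j\lambda_j^{1/2}e_j\otimes e_j.$$
Then $\eta$ is a fixed vector of $\bar u\otimes u$ by \eqref{eq-conj}, and $(1\otimes\eta^*)(\eta'\otimes1)=1$. The formula
$$F_j^v=\lambda_j^{-1/2}(\xi^*\otimes e_j^*\otimes1)\,G^{\bar u\otimes v}\,(\eta'\otimes1)$$
defines finitely supported elements $F_j\in\linf$ with $\norm{F_j}\le(d_\gamma/\lambda_j)^{1/2}$. They satisfy
\begin{equation}\label{eq-row}
\sum_j(e_j^*\otimes1)F_j^{u\otimes w}=(\xi^*\otimes\eta^*\otimes1)\,G^{\bar u\otimes u\otimes w}\,(\eta'\otimes1\otimes1)=(\xi^*\otimes1)G^w.
\end{equation}
It follows that
$$\sum fm_n=\sum_\alpha\nu_n(\alpha)(\omega_\xi\otimes\phi_\alpha)(G^\alpha)=\sum_j\la A_n(F_j)^u\xi,e_j\ra.$$
Now let $D=\sum_\beta\nu_n(\beta)d_\beta^{-2}1_\beta$. Using \eqref{eq-row} and then \eqref{eq-haar}, we find
\begin{align*}
\sum fm'_n&=\lambda^{-2}\sum_\alpha d_\alpha^2\,(\omega_\xi\otimes\phi_\alpha)(G^\alpha D^{u\otimes\alpha})\\
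&=\lambda^{-2}\sum_j\Big\la\sum_\alpha d_\alpha^2\,(id\otimes\phi_\alpha)\big((F_jD)^{u\otimes\alpha}\big)\xi,e_j\Big\ra
=\sum_j\la\xi,e_j\ra\,A_n(F_j)^\one.
\end{align*}
So $\sum f(m_n-m_n')=\sum_j\psi_j(A_n(F_j))$. Taking the supremum over $f$ gives
$$\norm{m_n-m_n'}_1\le\sum_j(d_\gamma/\lambda_j)^{1/2}\norm{\psi_j\circ A_n},$$
and \eqref{eq-claim} follows from \eqref{eq-reiter}.

Let $\omega$ be a weak$^*$ cluster point of the states $\omega_{\zeta_n}$ on $C_r(\Gb)$. By \eqref{eq-claim}, the contraction $(id\otimes\omega)(u)$ fixes every $\xi$ as above. Hence $(id\otimes\omega)(u)\,p^u=p^u$ for all irreducible $u$, that is, $\omega\circ E=h_\Hb\pi$ on $\Pol(\Gb)$. So $h_\Hb\pi$ extends to a state on $C_r(\Gb)$. The GNS representation of this state is a $*$-homomorphism $C_r(\Gb)\to C_r(\Hb)$ extending $\pi$.
\end{proof}

\subsection{Recurrence and the centre}

For a word $\bk=(\kappa_1,\dots,\kappa_n)$ over $K$ we write
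$$a_\bk=a_{\kappa_1}\cdots a_{\kappa_n},\qquad R_\bk=R_{\kappa_n}\cdots R_{\kappa_1},\qquad s_\bk=s_{\kappa_1}+\dots+s_{\kappa_n}.$$
Then $R_\bk\Omega=a_\bk\Omega$, and $\Pc^n(x)$ is the sum of $R_\bk^*xR_\bk$ over the words of length $n$. The next lemma allows us to use only words of small degree.

\begin{lem}\label{lem-stop}
Let $\delta>0$. There are numbers $p_m(\bk)\ge0$, for $m\ge1$ and non-empty words $\bk$, such that $\sum_mp_m(\bk)\le1$, such that $p_m(\bk)=0$ unless $|s_\bk|<\delta$, and such that
$$\omega_m(x)=\sum_\bk p_m(\bk)\,\la xa_\bk\Omega,a_\bk\Omega\ra$$
defines states on $B(H)$ with the following properties.
\begin{enumerate}
\item $\omega_m(x)=\omega_\Omega(x)$ for every harmonic $x$.
\item $\omega_m(y^*y)\le\norm{y\Omega}^2$ for every $y\in M'$.
\end{enumerate}
\end{lem}

\begin{proof}
We give the cylinder of $Y=K^{\mathbb N}$ defined by $\bk$ the mass $\norm{R_\bk\Omega}^2=\norm{a_\bk\Omega}^2$. The first identity in \eqref{eq-total} shows that this defines a probability measure $\mathbb P$. The second shows that $\mathbb P$ is shift invariant.

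Write $\kappa_n=(\alpha_n,i_n,j_n)$ for the coordinates and put $S_n=s_{\kappa_1}+\dots+s_{\kappa_n}$. By \eqref{eq-partial}, the pairs $(\alpha_n,j_n)$ are independent with law $\mu(\alpha)/(\lambda_jd_\alpha)$. Likewise the pairs $(\alpha_n,i_n)$ are independent with law $\mu(\alpha)\lambda_i/d_\alpha$. The law of large numbers, applied to each of these two sequences, shows that almost surely
$$\frac{S_n}{n}\to\sum_\alpha\frac{\mu(\alpha)}{d_\alpha}\Big(\Tr(Q^\alpha\log Q^\alpha)-\Tr(Q^{\bar\alpha}\log Q^{\bar\alpha})\Big)=0.$$

We deduce recurrence by the classical argument for stationary sums (see \cite{At}). Let $I=[0,\delta)$. Let $\Theta$ be the map of $Y\times\R$ which shifts the sequence and adds $s_{\kappa_1}$ to the real coordinate. It preserves the measure $\widetilde{\mathbb P}=\mathbb P\times dt$. Let $N\subset Y\times I$ be the set of points that never return to $Y\times I$. The sets $\Theta^{-n}N$, $1\le n\le L$, are disjoint and have the same measure. For $\varepsilon>0$, we split each of them into its parts inside and outside $Y\times[-\varepsilon L,\varepsilon L]$, and obtain
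$$L\,\widetilde{\mathbb P}(N)\le2\varepsilon L+L\delta\;\mathbb P\Big(\max_{n\le L}|S_n|>\varepsilon L-\delta\Big).$$
The last probability tends to $0$ as $L\to\infty$, so $N$ is null. Hence $\bigcup_n\Theta^{-n}N$ is null as well. This means that for almost every $t\in I$, almost surely $t+S_n\in I$ for infinitely many $n$.

For $t\in I$, let $W_m(t)$ be the set of words $(\kappa_1,\dots,\kappa_n)$ such that $t+s_{\kappa_1}+\dots+s_{\kappa_l}\in I$ for exactly $m$ values of $l\in\{1,\dots,n\}$, including $l=n$. Define
$$p_m(\bk)=\delta^{-1}\,\big|\{t\in I:\bk\in W_m(t)\}\big|.$$
The two conditions on $p_m$ are clear.

For almost every $t$, almost every point of $Y$ has exactly one initial segment in $W_m(t)$. Let $x$ be harmonic. In the expansion of $x=\Pc^L(x)$ we group the words according to their initial segment in $W_m(t)$, when there is one. This gives
$$\Big|\omega_\Omega(x)-\sum_{\bk\in W_m(t),\,|\bk|\le L}\la xR_\bk\Omega,R_\bk\Omega\ra\Big|\le\norm{x}\Big(1-\sum_{\bk\in W_m(t),\,|\bk|\le L}\norm{R_\bk\Omega}^2\Big).$$
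The right hand side tends to $0$ as $L\to\infty$, and integration over $t$ proves (1). Taking $x=1$ shows that $\omega_m$ is a state.

For (2) we fix the end point instead of the starting point. For $t'\in I$, let $W'_m(t')$ consist of the words $\bk$ with $t'-s_\bk\in I$ and $\bk\in W_m(t'-s_\bk)$. No word of $W_m'(t')$ is a proper final segment of another, since the longer word would visit $I$ more than $m$ times. Extending words to the left and using \eqref{eq-total}, we get $\sum_{\bk\in W'_m(t')}a_\bk^*a_\bk\le1$. Integration over $t'$ gives $\sum_\bk p_m(\bk)a_\bk^*a_\bk\le1$. Thus for $y\in M'$,
$$\omega_m(y^*y)=\sum_\bk p_m(\bk)\norm{a_\bk y\Omega}^2\le\norm{y\Omega}^2.\qedhere$$
\end{proof}

\begin{prop}\label{prop-commute}
Let $z\in\Zc$ and let $F\in\Hc$ be homogeneous of degree $r$. Then
$$Fz(t)=z(t-r)F,\qquad t\in\R.$$
\end{prop}

\begin{proof}
Let $x\in B(H)$ be harmonic, and let $\omega_m$ be given by Lemma \ref{lem-stop} for some $\delta>0$. We first show that
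\begin{equation}\label{eq-asymp}
\lim_m\omega_m(xy-yx)=0,\qquad y\in M'.
\end{equation}
Put $c_\kappa=xR_\kappa-R_\kappa x$. Since $x$ and $x^*$ are harmonic, $\sum_\kappa c_\kappa^*c_\kappa=\Pc(x^*x)-x^*x$. A telescoping sum then gives
$$\sum_m\omega_m(c_\kappa^*c_\kappa)\le\sum_{n\ge1}\omega_\Omega\big(\Pc^n(c_\kappa^*c_\kappa)\big)\le\norm{x}^2.$$
So \eqref{eq-asymp} holds for $y=R_\kappa$, and hence on $\rho(\Pol(\Gb))$. This algebra is $*$-strongly dense in $M'$. By Lemma \ref{lem-stop} (2) and the Cauchy--Schwarz inequality,
$$|\omega_m(xy-yx)|\le\norm{x}\big(\norm{y\Omega}+\norm{y^*\Omega}\big),\qquad y\in M',$$
uniformly in $m$. This proves \eqref{eq-asymp}.

Next we show that
\begin{equation}\label{eq-trace}
\omega_\Omega\big(xz(t)-z(t)x\big)=0.
\end{equation}
We may assume that $t=0$ and that $z$ is self-adjoint. Given $\varepsilon>0$, choose $\delta$ such that $\norm{z(s)-z(0)}\le\varepsilon$ for $|s|<\delta$. Since $z(0)\in M^\sigma$, the self-adjoint operator $y=Jz(0)J\in M'$ satisfies $y\Omega=z(0)\Omega$. By \eqref{eq-Z},
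$$ya_\bk\Omega=a_\bk z(0)\Omega=z(-s_\bk)a_\bk\Omega.$$
So $\norm{(y-z(0))a_\bk\Omega}\le\varepsilon\norm{a_\bk\Omega}$ whenever $p_m(\bk)\ne0$, and therefore
$$\big|\omega_m\big(xz(0)-z(0)x\big)-\omega_m(xy-yx)\big|\le2\varepsilon\norm{x}.$$
The operator $xz(0)-z(0)x$ is harmonic. By Lemma \ref{lem-stop} (1) the first term equals the left hand side of \eqref{eq-trace}, and by \eqref{eq-asymp} the second tends to $0$. As $\varepsilon$ is arbitrary, \eqref{eq-trace} follows.

Finally, let $a,b\in\Pol(\Gb)$ have degrees $s$ and $s'$. We apply \eqref{eq-trace} to the harmonic operator $b^*Fa$ at the point $t+s$. By \eqref{eq-Z} the result is
$$\big\la\big(Fz(t)-z(t+s-s')F\big)a\Omega,b\Omega\big\ra=0.$$
When $s'=s+r$, this says that $(Fz(t)-z(t-r)F)a\Omega$ is orthogonal to $b\Omega$. The same is true when $s'\ne s+r$. Indeed, $M^\sigma$ preserves the eigenspaces of the modular operator, and by \eqref{eq-action} the operator $F$ maps the eigenspace for $e^s$ into the one for $e^{s+r}$. Since the vectors $a\Omega$ and $b\Omega$ are total in $H$, the proof is complete.
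\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-centre}]
The quotient $\Gb/\Hb$ is co-amenable by Proposition \ref{prop-coamenable}. A central element $z$ of $M$ is a constant function in $\Zc$, so it commutes with every homogeneous $F\in\Hc$ by Proposition \ref{prop-commute}. By Lemma \ref{lem-fourier}, its Fourier vectors $\xi^\alpha_i(z)$ lie in $\Mor(\one,u^\alpha)$. They are thus fixed by $\Hb$, which means that $z\in L^\infty(\Gb/\Hb)$.
\end{proof}

\subsection{The type}

\begin{proof}[Proof of Theorem \ref{thm-type}]
The hypothesis and Proposition \ref{prop-coamenable} give $\Hb=\Gb$. So $M$ is a factor, and $\Mor(u,v)$ consists of the intertwiners of $\Gb$. Let $\Sigma_0=-\Sigma_0$ be the set of degrees of non-zero homogeneous elements of $\Hc$, and let $\Sigma\subset\R$ be the group it generates.

Suppose first that $z\in\Zc$ is an {\it eigenfunction}, in the sense that $z(t+r)=\varpi(r)z(t)$ for all $t\in\R$ and $r\in\Sigma$, where $\varpi$ is a character of $\Sigma$. Let $\xi\in\mathbb C^{n_\alpha}$ be a Fourier vector of some value of $z$, and let $F\in\Hc$ be non-zero of degree $r$. By Proposition \ref{prop-commute} and Lemma \ref{lem-fourier}, applied to $F$ and to $F^*$,
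$$F^{\alpha\otimes w}(\xi\otimes1)=\varpi(-r)(\xi\otimes1)F^w,\qquad (\xi^*\otimes1)F^{\alpha\otimes w}=\varpi(-r)F^w(\xi^*\otimes1).$$
If $\xi'\in\mathbb C^{n_\beta}$ is another such vector, these identities show that $\xi'\xi^*$ satisfies \eqref{eq-mor}. So $\xi'\xi^*$ is an intertwiner of rank at most one between irreducible representations. When $\xi$ and $\xi'$ are non-zero, this forces $\alpha=\beta$ and $n_\alpha=1$. Hence
\begin{equation}\label{eq-grouplike}
z(t)=c(t)\,g
\end{equation}
for a scalar function $c$ and a one dimensional representation $g$. We now take $a=u^\gamma_{ii}$ in \eqref{eq-Z} and apply the counit. This gives $c(t)=c(t+2\log\lambda^\gamma_i)$, so every element of $2\log\Lambda$ is a period of $z$.

Now let $z\in\Zc$ be arbitrary, and fix an invariant mean on the abelian group $\Sigma$. For a character $\varpi$, let $z_\varpi(t)$ be the weak$^*$ mean of $\overline{\varpi(r)}z(t+r)$ over $r\in\Sigma$. Then $z_\varpi$ is an eigenfunction in $\Zc$. Fix $\alpha$ and $i$, put $\xi(t)=\xi^\alpha_i(z(t))$, and let $V$ be the span of the coordinate functions of $\xi$. For a non-zero $F\in\Hc$ of degree $r$, Proposition \ref{prop-commute} and Lemma \ref{lem-fourier} give
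$$F^{\alpha\otimes w}(\xi(t)\otimes1)=(\xi(t-r)\otimes1)F^w.$$
Looking at a non-zero entry of some $F^w$, we find a matrix $U$, independent of $t$, with $\xi(t-r)=U\xi(t)$. So $V$ is invariant under translation by $\Sigma$. These translations are commuting isometries of a finite dimensional space for the supremum norm, and hence are simultaneously diagonalizable. It follows that $\xi(t)$ is a finite sum of functions $\xi^\alpha_i(z_\varpi(t))$. Therefore every element of $2\log\Lambda$ is a period of $\xi$, and so of $z$.

By \eqref{eq-period}, $S(M)$ contains $\lambda^2$ for every $\lambda\in\Lambda$. On the other hand, the modular operator of $h$ is diagonal with eigenvalues $\lambda_i^\alpha\lambda_j^\alpha\in\Lambda$. Thus
\begin{equation}\label{eq-S}
\{\lambda^2:\lambda\in\Lambda\}\subset S(M)\subset\overline\Lambda.
\end{equation}

Suppose that $\sigma_{t_0}=\Ad v$ for a unitary $v\in M$. Then $\Ad v$ preserves $h$, so $v\in M^\sigma$, and $z(t)=e^{\ii t_0t}v$ is an eigenfunction in $\Zc$. By \eqref{eq-grouplike}, $v$ is a scalar multiple of a one dimensional representation. This proves the statement on inner modular automorphisms.

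If $\Lambda=\{1\}$, then $h$ is a trace. The factor $M$ is not finite dimensional, because the counit would then be a character of it and $\Gb$ would be trivial. So $M$ is of type $\mathrm{II}_1$. If $\Lambda$ is dense, then \eqref{eq-S} shows that $M$ is of type $\mathrm{III}_1$. If $\Lambda=q^{\mathbb Z}$, then \eqref{eq-S} leaves only the types $\mathrm{III}_q$ and $\mathrm{III}_{q^2}$, and the second occurs exactly when $\sigma_{\pi/\log q}$ is inner.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} B. Anderson-Sackaney and F. Khosravi, {\it Topological boundaries of representations and coideals}, arXiv:2311.14587.

\bibitem{AV} B. Anderson-Sackaney and R. Vergnioux, {\it $C^*$-simplicity and boundary actions of discrete quantum groups}, arXiv:2411.05178.

\bibitem{At} G. Atkinson, {\it Recurrence of co-cycles and random walks}, J. London Math. Soc. (2) {\bf 13} (1976), 486--488.

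\bibitem{BKKO} E. Breuillard, M. Kalantar, M. Kennedy and N. Ozawa, {\it $C^*$-simplicity and the unique trace property for discrete groups}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 126} (2017), 35--71.

\bibitem{DP} S. Das and J. Peterson, {\it Poisson boundaries of $\mathrm{II}_1$ factors}, Compos. Math. {\bf 158} (2022), 1746--1776.

\bibitem{DFY} K. De Commer, A. Freslon and M. Yamashita, {\it CCAP for universal discrete quantum groups}, with an appendix by S. Vaes, Comm. Math. Phys. {\bf 331} (2014), 677--701.

\bibitem{DR} J. De Ro, {\it Morita theory for dynamical von Neumann algebras}, arXiv:2410.17407.

\bibitem{Iz} M. Izumi, {\it Non-commutative Poisson boundaries and compact quantum group actions}, Adv. Math. {\bf 169} (2002), 1--57.

\bibitem{Ja} W. Jaworski, {\it Countable amenable identity excluding groups}, Canad. Math. Bull. {\bf 47} (2004), 215--228.

\bibitem{KKSV} M. Kalantar, P. Kasprzak, A. Skalski and R. Vergnioux, {\it Noncommutative Furstenberg boundary}, Anal. PDE {\bf 15} (2022), 795--842.

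\bibitem{KNR} M. Kalantar, M. Neufang and Z.-J. Ruan, {\it Realization of quantum group Poisson boundaries as crossed products}, Bull. Lond. Math. Soc. {\bf 46} (2014), 1267--1275.

\bibitem{KS} J. Krajczok and P. M. So\l tan, {\it Examples of compact quantum groups with $L^\infty(\mathbb G)$ a factor}, arXiv:2203.10976.

\bibitem{NT} S. Neshveyev and L. Tuset, {\it Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soc. Math. France, Paris, 2013.

\bibitem{PW} P. Podle\'s and S. L. Woronowicz, {\it Quantum deformation of Lorentz group}, Comm. Math. Phys. {\bf 130} (1990), 381--431.

\bibitem{Ta} M. Takesaki, {\it Theory of operator algebras II}, Springer, Berlin, 2003.

\bibitem{To} R. Tomatsu, {\it Amenable discrete quantum groups}, J. Math. Soc. Japan {\bf 58} (2006), 949--964.

\bibitem{VV} S. Vaes and R. Vergnioux, {\it The boundary of universal discrete quantum groups, exactness, and factoriality}, Duke Math. J. {\bf 140} (2007), 35--84.

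\bibitem{Wo} S. L. Woronowicz, {\it Tannaka--Krein duality for compact matrix pseudogroups. Twisted $SU(N)$ groups}, Invent. Math. {\bf 93} (1988), 35--76.

\end{thebibliography}

\end{document}
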